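\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Almost-holomorphic harmonic map flow]{Continuity and absence of necks in almost-holomorphic harmonic map flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider harmonic map flow from a closed surface to a compact K\"ahler manifold with nonnegative holomorphic bisectional curvature. Song and Waldron proved that if the initial anti-holomorphic energy is small, then the body map at each singular time is H\"older continuous and no necks form. We give a short proof of their theorem. Once $|\bp u|$ is bounded, the neck regions can be controlled at each fixed time by averaging the Cauchy-Riemann equation over circles.
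\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(\Sigma,g)$ be a closed, oriented Riemannian surface and $(N,h)$ a compact Riemannian manifold. The \emph{Dirichlet energy} of a map $u:\Sigma\to N$ is
\[
E(u)=\int_\Sigma e(u)\,dV,\qquad e(u)=\tfrac12|du|^2 .
\]
Its negative gradient flow, introduced by Eells and Sampson \cite{ES}, is \emph{harmonic map flow}:
\begin{equation}\label{hm}
\p_t u=\T(u):=\tr_g\n du .
\end{equation}
Struwe \cite{Struwe} found a global weak solution for any initial map of finite energy, smooth except at finitely many points of spacetime. Chang, Ding, and Ye \cite{CDY} showed that such points can occur.

At a singular time $T$, the maps $u(t)$ converge weakly to a \emph{body map} $u(T)$. Along suitable sequences of times, rescaling at each singular point $x_i$ produces finitely many harmonic \emph{bubbles} $\phi_{i,j}:S^2\to N$. These account for all of the lost energy \cite{Qing,DT,Wang96}:
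\begin{equation}\label{energyidentity}
\lim_{t\nearrow T}E(u(t))=E(u(T))+\sum_{i,j}E(\phi_{i,j}).
\end{equation}
The bubbles at $x_i$ also touch one another \cite{QT,LW}. It is harder to decide whether they touch the body map, or even whether the body map is continuous. Topping \cite{ToppingWinding} showed that continuity can fail for a smooth target, and conjectured that it holds for real-analytic ones. Continuity is known when $E(u(t))$ is H\"older in time \cite{ToppingHolder}, when the blowup is strictly of type II \cite{WaldronStrict}, and for flows from $\R^2$ to the round $S^2$ \cite{WaldronLoj}. Rupflin, Waldron, and Woodward \cite{RWW} have recently treated the conjecture in the case of isolated bubbles.

\subsection{Main results}

When $N$ is K\"ahler, the energy is the sum of a holomorphic part $E_\p$ and an anti-holomorphic part $E_{\bp}$ (see \S\ref{ss:splitting}). Flows for which one part is small were studied at infinite time by Topping \cite{ToppingRigidity} and by Liu and Yang \cite{LY}. Our purpose is to give a new proof of the following theorem.

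\begin{thm}[Song and Waldron {\cite[Theorem 1.1]{SW}}]\label{thm:main}
There is a universal constant $c>0$ with the following property. Let $N$ be a compact K\"ahler manifold with nonnegative holomorphic bisectional curvature, let $H$ be the maximum of its holomorphic sectional curvature, and put $\delta_0=c/H\in(0,\infty]$.

Let $u:\Sigma\times[0,\infty)\to N$ be a Struwe solution of \eqref{hm} such that $E_{\bp}(u(0))<\delta_0$ or $E_\p(u(0))<\delta_0$. Let $T$ be a singular time, or $T=\infty$.
\begin{enumerate}
\item[(a)] If $T<\infty$, then $u(T)$ is log-Lipschitz. In particular, it is $C^\mu$ for every $\mu<1$.
\item[(b)] Every sequence $t_n\nearrow T$ has a subsequence along which $u(t_n)$ converges in the bubble-tree sense without necks (Definition \ref{defn:tree}). The identity \eqref{energyidentity} holds, and each set $\bigcup_j\phi_{i,j}(S^2)$ is connected and contains $\lim_{x\to x_i}u(x,T)$.
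\end{enumerate}
For $T=\infty$, the symbols $u(T)$ and $x_i$ refer to the limit and the concentration points of the subsequence, and $u(T)$ is harmonic.
\end{thm}

Here \emph{log-Lipschitz} means that $Cs\log(1/s)$ is a modulus of continuity for small $s$. This slight sharpening of the statement in \cite{SW} comes with the proof.

The argument in \cite{SW} begins with a uniform bound on $|\bp u|$. From it, the authors deduce an $L^2$ bound on the stress-energy tensor, and then an improved blowup rate. That rate makes room for a supersolution to a parabolic inequality for the angular energy, which gives decay of $du$ along the necks. He, Li, and Song \cite{HLS} have since built on these estimates to obtain $u(T)\in W^{2,2}$ and the explicit threshold $4\pi/H$. We know of no other proof of Theorem \ref{thm:main}.

We keep the bound on $|\bp u|$ and replace the subsequent neck analysis by the two lemmas of \S\ref{sec:annuli}, which concern a single map on an annulus. The stress-energy tensor, the blowup rate, the angular evolution, and the supersolution are not needed. In exchange, we do not recover the further results of \cite{SW} on blowup rates, on pointwise decay, or on non-K\"ahler targets.

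\subsection{Outline of proof}

There are three steps.

First, a point-picking argument applied to the split Bochner formula bounds $|\bp u|$. The same lemma yields Struwe's $\eps$-regularity (Proposition \ref{prop:slices}). This step follows the strategy of \cite[\S3]{SW}, and it is the only one that uses the curvature hypothesis.

Second, let $v$ be any map with $|\bp v|\le\Lambda$. In polar coordinates, $v_r=-r^{-1}J(v)v_\theta+O(\Lambda)$. Since $v_\theta$ has mean zero on each circle, the mean of $J(v)v_\theta$ is \emph{quadratic} in $v_\theta$. The circular means of $v$ therefore vary by at most $CE+2\Lambda b$ across an annulus of energy $E$ and outer radius $b$, however long the annulus is (Lemma \ref{lemma:osc}). This gives continuity of the body map. It also confines a neck of small energy to an open set where the K\"ahler form is exact, and Stokes's theorem then shows that the neck carries almost no energy (Lemma \ref{lemma:neck}). The cancellation is the one behind Wente's inequality \cite{Wente,BC}; see \cite{Wang03,Lip} for related regularity results on $J$-holomorphic maps. The use of Stokes's theorem is familiar from proofs of Gromov compactness \cite{PW,MS}.

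Third, we build the bubble tree from the outside in, as in \cite{Parker} and \cite[\S4.7]{MS}. We always rescale the smallest disk that holds all but $\eps$ of the concentrated energy, so that each neck has small total energy and the second step applies (Proposition \ref{prop:tree}).

No result of \cite{SW} is used. Besides Struwe's existence theorem, we quote only classical linear estimates and, for the harmonicity of $u(\infty)$, the Sacks-Uhlenbeck removable singularity theorem.

\section{Basic identities}\label{sec:basic}

This section fixes notation and derives the identities for the flow. Throughout, $N$ is as in Theorem \ref{thm:main}, with complex structure $J$ and K\"ahler form $\omega=\langle J\cdot,\cdot\rangle$. We embed $N$ isometrically in a Euclidean space, and write $E(u,U)=\int_Ue(u)\,dV$.

\subsection{Struwe's solution}

By \cite{Struwe}, there are times $0=T_0<T_1<\dots<T_{\ell+1}=\infty$ such that $u$ is smooth on each $\Sigma\times(T_k,T_{k+1})$. As $t\searrow T_k$, we have $u(t)\to u(T_k)$ strongly in $W^{1,2}$. As $t\nearrow T_k$, for $1\le k\le\ell$, the convergence is weak in $W^{1,2}$ and smooth away from finitely many singular points.

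On each of these intervals, integration by parts gives
\begin{equation}\label{localenergy}
\frac{d}{dt}\int\varphi\,e(u)\,dV=-\int\varphi\,|\p_tu|^2\,dV-\int\langle\p_tu,du(\n\varphi)\rangle\,dV
\end{equation}
for $\varphi\in C^\infty(\Sigma)$. Taking $\varphi=1$, we see that $E(u(t))$ is nonincreasing and that $\int_0^\infty\!\!\int|\p_tu|^2\le E_0:=E(u(0))$.

\subsection{Holomorphic splitting}\label{ss:splitting}

Let $z=x+iy$ be an oriented conformal coordinate, with $g=\sigma^2|dz|^2$. Put
\[
V=u_x-Ju_y,\qquad W=u_x+Ju_y,\qquad e_\p=\frac{|V|^2}{4\sigma^2},\qquad e_{\bp}=|\bp u|^2=\frac{|W|^2}{4\sigma^2}.
\]
The densities $e_\p$ and $e_{\bp}$ do not depend on the coordinate, and their integrals are $E_\p$ and $E_{\bp}$. Expanding the squares gives
\begin{equation}\label{splitting}
e=e_\p+e_{\bp},\qquad e\,dV=2e_{\bp}\,dV+u^*\omega .
\end{equation}
Reversing the orientation of $\Sigma$ exchanges $e_\p$ and $e_{\bp}$, so we assume from now on that $E_{\bp}(u(0))<\delta_0$.

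Since $\int u^*\omega$ is a homotopy invariant, \eqref{splitting} shows that $E_{\bp}(u(t))$ is nonincreasing on each $(T_k,T_{k+1})$. It is continuous from the right at $T_k$, and it cannot jump up as $t\nearrow T_k$, by Fatou's lemma. Hence
\begin{equation}\label{Edbarsmall}
E_{\bp}(u(t))\le E_{\bp}(u(0))<\delta_0\qquad(0\le t<\infty).
\end{equation}

\subsection{Split Bochner formula}

Let $K_\Sigma$ be the Gauss curvature of $\Sigma$. The next lemma is known; we derive it in real notation (cf.\ \cite[\S2]{HLS}).

\begin{lemma}[Liu and Yang \cite{LY}]\label{lemma:bochner}
Wherever the solution $u$ is smooth, each of the functions $f=e_{\bp}$, $e_\p$, and $e$ satisfies
\begin{equation}\label{bochner}
(\p_t-\Delta)f\le 2Hf^2-2K_\Sigma f .
\end{equation}
\end{lemma}

\begin{proof}
We compute at a point, in a coordinate for which $\sigma=1$ and $d\sigma=0$ at that point. Because $\n J=0$ and $\n_xu_y=\n_yu_x$, the flow reads $\p_tu=\sigma^{-2}(\n_x-J\n_y)W$. At the chosen point, therefore,
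\[
\n_tW=(\n_x+J\n_y)\p_tu=(\n_x^2+\n_y^2)W-JR(u_x,u_y)W,
\]
where $R$ is the curvature tensor of $N$. Substituting $2u_x=V+W$ and $2u_y=J(V-W)$, and using the K\"ahler symmetry $R(V,JW)=R(W,JV)$, we find
\[
4R(u_x,u_y)=R(V,JV)-R(W,JW).
\]
Write $B(X,Y)=\langle R(X,JX)JY,Y\rangle$. By hypothesis, $B\ge0$ and $B(X,X)\le H|X|^4$. Pairing the equation for $W$ with $W$ gives
\[
\tfrac12(\p_t-\Delta)|W|^2=-|\n W|^2-\tfrac14B(V,W)+\tfrac14B(W,W)\le\tfrac14H|W|^4 .
\]
Since $\Delta\sigma^{-2}=2K_\Sigma$ at the point, this is \eqref{bochner} for $e_{\bp}$. Reversing the orientation gives it for $e_\p$, and adding the two inequalities gives it for $e$.
\end{proof}

\section{Epsilon-regularity}\label{sec:epsreg}

In this section we obtain the two properties of the time slices $u(t)$ on which the rest of the proof depends.

\subsection{Scalar heat inequality}

Let $B_r(x)$ denote a geodesic ball, and put $P_r(x,t)=\bar B_r(x)\times[t-r^2,t]$. Fix $r_0>0$ so small that $2r_0^2\sup|K_\Sigma|\le1$ and that balls of radius at most $2r_0$ are $2$-bi-Lipschitz to Euclidean disks in normal coordinates.

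We use Moser's mean value inequality (\cite{Moser}; see also \cite[\S5.2]{SC}) in the following form. There is a universal constant $C_0$ such that, if $\rho\le r_0$ and $f\ge0$ is smooth with $(\p_t-\Delta)f\le2\rho^{-2}f$ on $P_\rho(y,s)$, then
\begin{equation}\label{moser}
f(y,s)\le C_0\,\rho^{-4}\int_{P_\rho(y,s)}f\,dV dt .
\end{equation}
The constant in Theorem \ref{thm:main} will be $c=1/(8C_0)$, so that $\delta_0=1/(8C_0H)$.

\begin{lemma}[Cf.\ \cite{Schoen} and {\cite[Proposition 3.3]{SW}}]\label{lemma:scalar}
Let $r\le r_0$, and let $f\ge0$ be a smooth function satisfying \eqref{bochner} on $P_r(x,t)$. Suppose that $\int_{B_r(x)}f(\cdot,s)\,dV\le\delta<\delta_0$ for all $s\in[t-r^2,t]$. Then $f(x,t)\le4C_0\delta/r^2$.
\end{lemma}

\begin{proof}
We may assume that $f(x,t)>0$. Choose $r'\in[0,r)$ to maximize $(r-r')^2\max_{P_{r'}(x,t)}f$. Let $F=f(y,s)$ be the maximum of $f$ on $P_{r'}(x,t)$, and put $d=(r-r')/2$. By the choice of $r'$, we have $r^2f(x,t)\le4d^2F$, and $f\le4F$ on $P_d(y,s)\subset P_{r'+d}(x,t)$. Thus
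\[
(\p_t-\Delta)f\le(8HF+r_0^{-2})f\qquad\text{on }P_d(y,s).
\]
For any $\rho\le d$ with $8HF\rho^2\le1$, the inequality \eqref{moser} now gives $F\rho^2\le C_0\delta$. If $8HFd^2\ge1$, we could take $\rho^2=1/(8HF)$ and obtain $\delta\ge\delta_0$, which is false. We may therefore take $\rho=d$, and $r^2f(x,t)\le4d^2F\le4C_0\delta$.
\end{proof}

\subsection{Estimates on time slices}

Put $\eps_0=\min\{1,\delta_0/3\}$, and let $T=T_{k+1}\le\infty$ for some $0\le k\le\ell$.

\begin{prop}\label{prop:slices}
There exist $t_*<T$, $r_1>0$, and constants $\Lambda$ and $C_{i,j}$ such that the following hold for all $t\in[t_*,T)$.
\begin{enumerate}
\item[(a)] $|\bp u(t)|\le\Lambda$ on $\Sigma$.
\item[(b)] If $r\le r_1$ and $E(u(t),B_{2r}(x))\le\eps_0$, then $|\n^i\p_t^ju|\le C_{i,j}\,r^{-i-2j}$ on $P_{r/4}(x,t)$ for all $i,j\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\eta>0$ with $\eta+\sqrt{8E_0\eta}\le\eps_0$, and $\tau\in(T_k,T)$ with $\int_\tau^T\!\!\int|\p_tu|^2\le\eta$. Then take $r_1\le r_0$ so that $t_*:=\tau+r_1^2<T$. In view of \eqref{Edbarsmall}, part (a) is Lemma \ref{lemma:scalar} with $f=e_{\bp}$ and $r=r_1$.

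For (b), let $\varphi$ be a cutoff supported in $B_{2r}(x)$, equal to one on $B_r(x)$, with $|\n\varphi|\le2/r$. For $s\in[t-r^2,t]$, integrating \eqref{localenergy} from $s$ to $t$ and applying Cauchy-Schwarz gives
\[
E(u(s),B_r(x))\le E(u(t),B_{2r}(x))+\eta+\sqrt{8E_0\eta}\le2\eps_0<\delta_0 .
\]
Lemma \ref{lemma:scalar}, applied to $f=e$ with radius $r/2$, yields $|du|\le C/r$ on $P_{r/2}(x,t)$. In the ambient Euclidean space, \eqref{hm} has the form $(\p_t-\Delta)u=A(u)(du,du)$ with $A$ smooth. After rescaling to $r=1$, the right-hand side is bounded, and the interior $L^p$ and Schauder estimates for the heat equation bound all derivatives of $u$ on the smaller cylinder.
\end{proof}

\section{Estimates in annular regions}\label{sec:annuli}

The flow plays no role in this section. We consider smooth maps $v$ from planar domains to $N$, with the Euclidean metric on the domain, so that $|\bp v|=\frac12|v_x+Jv_y|$. We write $D_r(z)$ for a disk, $D_r=D_r(0)$, and $U_a^b=\{a<|z|<b\}$. Unless otherwise indicated, constants depend only on $N$ and its embedding.

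\subsection{Oscillation}

The following estimate is the heart of the proof. It requires no smallness, and its constant is independent of $b/a$.

\begin{lemma}\label{lemma:osc}
Let $0\le4a<b$. If $v:U_a^b\to N$ has $|\bp v|\le\Lambda$ and finite energy $E=E(v,U_a^b)$, then
\[
\osc_{U_{2a}^{b/2}}v\le C\big(\sqrt E+E+\Lambda b\big).
\]
\end{lemma}

\begin{proof}
Extend $J$ by zero on the normal spaces, so that it becomes a smooth matrix-valued function on $N$. In polar coordinates about any center,
\[
v_r+r^{-1}J(v)v_\theta=(\cos\theta-J(v)\sin\theta)(v_x+J(v)v_y),
\]
which has norm at most $2\Lambda$. Consider a circle of radius $r$ contained in $U_a^b$. Let $\bar v(r)$ be the mean of $v$ on this circle, and let $J_0$ be the value of $J(v)$ at one of its points. Since $\int v_\theta\,d\theta=0$, we have
\[
\left|\int_0^{2\pi}\!J(v)v_\theta\,d\theta\right|=\left|\int_0^{2\pi}\!(J(v)-J_0)v_\theta\,d\theta\right|\le C\left(\int_0^{2\pi}\!|v_\theta|\,d\theta\right)^2\le C\int_0^{2\pi}\!|v_\theta|^2\,d\theta .
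\]
Therefore
\[
|\bar v'(r)|\le\frac Cr\int_0^{2\pi}|v_\theta|^2\,d\theta+2\Lambda .
\]
Integrating in $r$, we conclude that whenever two concentric circles and the region between them lie in $U_a^b$, the means of $v$ on the two circles differ by at most
\[
\kappa:=CE+2\Lambda b .
\]

Now let $z\in U_{2a}^{b/2}$ and $r=|z|$, so that $D_{r/2}(z)\subset U_{r/2}^{2r}\subset U_a^b$. Using circles centered at $z$, we see that $v(z)$ is within $\kappa$ of the mean of $v$ over $D_{r/2}(z)$. Using circles centered at $0$, we see that the mean over $U_{r/2}^{2r}$ is within $\kappa$ of the mean over $\p D_{b/2}$. By the scale-invariant Poincar\'e inequality on $U_{r/2}^{2r}$, the means over $D_{r/2}(z)$ and $U_{r/2}^{2r}$ differ by at most $C\sqrt E$. Hence $v(z)$ lies within $2\kappa+C\sqrt E$ of a point that does not depend on $z$.
\end{proof}

\begin{cor}\label{cor:removable}
Let $v$ be a smooth map from a punctured disk to $N$, with finite energy and with $|\bp v|$ bounded. Then $v$ extends over the puncture and is log-Lipschitz near it. If $\bp v=0$, the extension is holomorphic.
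\end{cor}

\begin{proof}
Lemma \ref{lemma:osc}, with $a=0$ and $b\searrow0$, shows that $v$ extends continuously. A small disk $D$ about the puncture is then mapped into a compact part of a holomorphic chart, in which $v$ is a bounded $\C^{\dim N}$-valued function $w$ with $\gamma=\p w/\p\bar z$ bounded. The Cauchy transform
\[
w_1(z)=\frac1\pi\int_D\frac{\gamma(\zeta)}{z-\zeta}\,dA(\zeta)
\]
of a bounded function is log-Lipschitz and solves $\p w_1/\p\bar z=\gamma$ weakly \cite[Ch.~I]{Vekua}. The difference $w-w_1$ is bounded and holomorphic on the punctured disk, so it is holomorphic on $D$. If $\bp v=0$, then $w_1=0$.
\end{proof}

\subsection{Energy}

Next we show that an annulus of small energy is controlled by its two ends.

\begin{lemma}\label{lemma:neck}
There exists $\eps_1\in(0,\eps_0]$, depending only on $N$ and its embedding, with the following property. Let $0<16a<b$, and suppose that $v:U_a^b\to N$ satisfies $|\bp v|\le\Lambda$, $\Lambda b\le\eps_1$, and $E(v,U_a^b)\le\eps_1$. Then
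\[
E(v,U_a^b)\le C\Lambda^2b^2+C\sqrt{E\big(v,U_a^{4a}\cup U_{b/4}^b\big)} .
\]
\end{lemma}

\begin{proof}
Cover $N$ by finitely many open sets, on each of which $\omega=d\beta$ for a bounded $1$-form $\beta$. If $\eps_1$ is small, Lemma \ref{lemma:osc} shows that $v(U_{2a}^{b/2})$ has diameter less than a Lebesgue number of the cover, so it lies in one of these sets. Let $0\le\chi\le1$ be a cutoff with compact support in $U_{2a}^{b/2}$, equal to one on $U_{4a}^{b/4}$, with $\|d\chi\|_{L^2}\le C$. Write $E'=E(v,U_a^{4a}\cup U_{b/4}^b)$. By \eqref{splitting}, Stokes's theorem, and Cauchy-Schwarz,
\[
E(v,U_a^b)-E'\le\int\chi\,e(v)\,dA=2\int\chi\,|\bp v|^2\,dA-\int d\chi\wedge v^*\beta\le2\pi\Lambda^2b^2+C\sqrt{E'} .
\]
Since $E'\le1$, the lemma follows.
\end{proof}

\section{H\"older continuity and bubble-tree convergence}\label{sec:main}

We now combine Proposition \ref{prop:slices} with the estimates of the previous section.

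\subsection{Convergence away from finitely many points}

Call a sequence of smooth maps $v_n$ from a disk $D\subset\C$ to $N$ \emph{admissible} if it has bounded energy and there are constants $\Lambda$ and $C_k$ such that
\begin{enumerate}
\item[(i)] $|\bp v_n|\le\Lambda$ on $D$;
\item[(ii)] if $D_r(z)\subset D$ and $E(v_n,D_r(z))\le\eps_0$, then $|\n^kv_n(z)|\le C_kr^{-k}$ for all $k\ge1$.
\end{enumerate}
Under a rescaling $z\mapsto a+\lambda z$ of the domain, the energy and condition (ii) are unchanged, while $\Lambda$ is replaced by $\lambda\Lambda$.

\begin{lemma}\label{lemma:compact}
After passing to a subsequence, an admissible sequence converges in $C^\infty_{loc}(D\setminus S)$ to a map $v$, where $S$ is finite, and
\[
e(v_n)\,dA\rightharpoonup e(v)\,dA+\sum_{p\in S}m_p\,\delta_p,\qquad m_p\ge\eps_0 .
\]
The limit $v$ extends to a locally log-Lipschitz map on $D$.
\end{lemma}

\begin{proof}
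Pass to a subsequence for which $e(v_n)\,dA$ converges weakly to a finite measure $\nu$, and let $S$ be the set of its atoms of mass at least $\eps_0$. Each $z\notin S$ has $\nu(\bar D_{2r}(z))<\eps_0$ for some $r>0$, so (ii) bounds all derivatives of $v_n$ on $D_r(z)$ for large $n$. The Arzel\`a-Ascoli theorem gives the convergence, and with it the form of $\nu$. The limit has finite energy and $|\bp v|\le\Lambda$, so Corollary \ref{cor:removable} applies at each point of $S$.
\end{proof}

\subsection{Bubble-tree convergence}

We use the usual recursive description of a bubble tree (cf.\ \cite{Parker} and \cite[Theorem 6.8]{SW}).

\begin{defn}\label{defn:tree}
Suppose that $v_n$ converges smoothly on a punctured neighborhood of $p\in\C$. A \emph{bubble tree without necks} at $p$ consists of points $a_n\to p$, scales $\lambda_n\to0$, a finite set $S'\subset\C$, and a harmonic map $\phi:S^2=\C\cup\{\infty\}\to N$, such that:
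\begin{enumerate}
\item[(1)] the maps $\tilde v_n(z)=v_n(a_n+\lambda_nz)$ converge to $\phi$ in $C^\infty_{loc}(\C\setminus S')$;
\item[(2)] on the necks $A_n(R)=\{R\lambda_n<|z-a_n|<1/R\}$, we have
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\Big(E(v_n,A_n(R))+\osc_{A_n(R)}v_n\Big)=0;
\]
\item[(3)] $\tilde v_n$ has a bubble tree without necks at each point of $S'$, and this recursion ends after finitely many steps.
\end{enumerate}
The \emph{bubbles} are the nonconstant maps $\phi$ that occur in the recursion. A sequence of maps on $\Sigma$ \emph{converges in the bubble-tree sense without necks} if it converges smoothly away from finitely many points and has such a tree, in a conformal coordinate, at each of them.
\end{defn}

\begin{prop}\label{prop:tree}
Let $v_n\to v$ be as in Lemma \ref{lemma:compact}, and let $p\in S$. A subsequence has a bubble tree without necks at $p$. Its bubbles $\phi_j$ are holomorphic, they satisfy $\sum_jE(\phi_j)=m_p$, and $\bigcup_j\phi_j(S^2)$ is connected and contains $v(p)$.
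\end{prop}

\begin{proof}
Put $p=0$, $m=m_p$, and $\eps=\eps_1/2$, so that $m\ge2\eps$. We argue by induction on $\lfloor m/\eps\rfloor$, assuming the proposition for all admissible sequences and all points of mass at most $m-\eps$.

\smallskip
\noindent\emph{Choice of scale.} Fix $\rho>0$ with $\bar D_\rho\subset D$, $\bar D_\rho\cap S=\{0\}$, and $E(v,D_\rho)<\eps$. For large $n$, we have $m-\eps<E(v_n,D_\rho)<m+\eps$. Among all disks contained in $D_\rho$ on which $v_n$ has energy at least $m-\eps$, let $D_{\lambda_n}(a_n)$ be one of least radius. Every fixed small disk about $0$ is eventually a competitor, so $\lambda_n\to0$. Since $dv_n$ is locally bounded on $\bar D_\rho\setminus\{0\}$, uniformly in $n$, we also have $a_n\to0$. By construction,
\begin{equation}\label{smallneck}
E\big(v_n,D_\rho\setminus D_{\lambda_n}(a_n)\big)<2\eps=\eps_1 .
\end{equation}

The rescaled maps $\tilde v_n$ are admissible on each disk in $\C$, with energy at most $m+\eps$ and $|\bp\tilde v_n|\le\lambda_n\Lambda\to0$. By Lemma \ref{lemma:compact} and a diagonal argument, a subsequence converges smoothly away from a finite set $S'\subset\C$, whose points have masses $m'_q$. The limit $\phi$ is holomorphic and has finite energy. By Corollary \ref{cor:removable}, it extends holomorphically over $S'\cup\{\infty\}$, and so is a harmonic map on $S^2$. For $q\in S'$, minimality of $\lambda_n$ gives $E(\tilde v_n,D_{1/2}(q))<m-\eps$ for large $n$. Hence
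\begin{equation}\label{massdrops}
m'_q\le m-\eps .
\end{equation}

\smallskip
\noindent\emph{The neck.} Let $R>1$ be so large that $S'\subset D_R$, $1/R<\rho$, and $\Lambda/R\le\eps_1$. By \eqref{smallneck}, Lemma \ref{lemma:neck} applies to $v_n$ on $A_n(R)$ for large $n$. At the inner end of this annulus $\tilde v_n\to\phi$ smoothly, and at the outer end $v_n\to v$ smoothly. Therefore
\[
\limsup_{n\to\infty}E(v_n,A_n(R))\le\frac{C\Lambda^2}{R^2}+C\sqrt{E\big(\phi,U_R^{4R}\big)+E\big(v,U_{1/(4R)}^{1/R}\big)} .
\]
The right-hand side tends to zero as $R\to\infty$, because $\phi$ and $v$ have finite energy. Lemma \ref{lemma:osc}, applied on $A_n(R)$, then shows that $\limsup_n\osc_{A_n(2R)}v_n$ also tends to zero. This proves condition (2) of Definition \ref{defn:tree}.

The values of $v_n$ at the points $a_n+2R\lambda_n$ and $a_n+1/(2R)$ of $A_n(R)$ converge to $\phi(2R)$ and $v(1/(2R))$. Moreover, $E(v_n,D_{1/R}(a_n))=E(\tilde v_n,D_R)+E(v_n,A_n(R))$. Letting $n\to\infty$ and then $R\to\infty$, we obtain from (2) that
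\begin{equation}\label{matching}
\phi(\infty)=v(0),\qquad m=E(\phi)+\sum_{q\in S'}m'_q .
\end{equation}

\smallskip
\noindent\emph{Induction.} By \eqref{massdrops}, the inductive hypothesis applies to $\tilde v_n$ at each $q\in S'$. This completes the tree. The bubbles at $q$ have total energy $m'_q$, and their images form a connected set $X_q$ containing $\phi(q)$. By \eqref{matching}, the energies of all the bubbles add up to $m$, and the connected set $\phi(S^2)\cup\bigcup_qX_q$ contains $v(0)$. If $\phi$ is constant, then $S'\neq\emptyset$ since $m>0$. In that case $\phi(S^2)\subset X_q$ for $q\in S'$, so omitting $\phi$ does not change the set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $t_n\nearrow T$. Cover $\Sigma$ by finitely many conformal coordinate disks of radius at most $r_1$, on which $\frac12\le\sigma\le2$ and all derivatives of $\sigma$ are bounded. In such a chart, any disk $D_r(z)$ contains the geodesic ball $B_{r/2}(z)$. Proposition \ref{prop:slices} therefore shows that $u(t_n)$ is admissible in each chart, once $t_n\ge t_*$.

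By Lemma \ref{lemma:compact}, a subsequence converges smoothly away from a finite set $\{x_i\}\subset\Sigma$ to a log-Lipschitz map $v:\Sigma\to N$, and
\[
\lim_{t\nearrow T}E(u(t))=\lim_{n\to\infty}E(u(t_n))=E(v)+\sum_im_{x_i}.
\]
Applying Proposition \ref{prop:tree} at each $x_i$ gives the bubble-tree convergence, the energy identity, and the connectedness statement, with body map $v$. It remains to identify $v$ and the points $x_i$.

If $T<\infty$, then $v=u(T)$, which proves (a). The right-hand side of \eqref{localenergy} is integrable in time up to $T$, so the measures $e(u(t))\,dV$ converge as $t\nearrow T$, without passing to a sequence. Proposition \ref{prop:slices}(b) then bounds all derivatives of $u$ near $(x,T)$ whenever $x\notin\{x_i\}$. Since energy concentrates at each $x_i$, the set $\{x_i\}$ is exactly the singular set at time $T$.

If $T=\infty$, let $x\notin\{x_i\}$. By Proposition \ref{prop:slices}(b), $\p_tu$ is uniformly Lipschitz on cylinders $P_r(x,t_n)$ of a fixed radius. Its $L^2$ norm on these cylinders tends to zero, so $\T(u)(x,t_n)=\p_tu(x,t_n)\to0$. Thus $v$ is harmonic away from $\{x_i\}$. A harmonic map of finite energy on a punctured disk extends smoothly over the puncture \cite[Theorem 3.6]{SU}, so $v$ is harmonic on $\Sigma$. \qed

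\end{document}
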